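\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Disk potentials and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Woodward's theorem that, on a monotone del Pezzo
surface, the integer eigenvalues of quantum multiplication by the first Chern
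class that have non-maximal modulus are disk potentials of Lagrangian spheres in
a Manin configuration. The proof counts no disks and uses no degeneration. Each
root is an eigenvector, and outside degrees seven and eight the remaining
eigenvalues are the zeros of a cubic. In degrees at most four, a symmetry
argument shows that the cubic has a double zero. The argument also shows that
the list of eigenvalues is complete, which the original proof postponed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum cohomology of a monotone symplectic manifold splits according to
the eigenvalues of multiplication by the first Chern class. A monotone
Lagrangian with non-zero Floer cohomology selects one of these eigenvalues
through its count of holomorphic disks. For del Pezzo surfaces, Woodward
\cite{wo} identified the eigenvalues that are selected by spheres.

Let $X$ be a del Pezzo surface with a monotone symplectic form. Write
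$c = c_1(X)$, and let $d = c \cdot c$ be the degree. We identify homology with
cohomology by Poincar\'e duality. The set
\[ R = \{ \alpha \in H^2(X,\Z) \ | \ \alpha \cdot \alpha = -2, \
c \cdot \alpha = 0 \} \]
is a root system of $ADE$ type, possibly empty \cite{manin}. By a {\em Manin
configuration} we mean a collection of embedded oriented Lagrangian spheres
$(L_\alpha)_{\alpha \in S}$ with $[L_\alpha] = \alpha$, where $S \subset R$ is a
system of simple roots. The {\em potential} $W_L \in \Z$ of a Lagrangian sphere
$L$ is the signed number of Maslov-index-two holomorphic disks on $L$ whose
boundary passes through a generic point. We write $QH(X) = H^*(X,\C)$ for the
small quantum cohomology with all quantum parameters set to $1$, and $\star$
for its product.

\begin{theorem} \label{thm:main}
Every monotone del Pezzo surface $X$ contains a Manin configuration. For any
Manin configuration $(L_\alpha)_{\alpha \in S}$ in $X$, the set of potentials
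$\{ W_{L_\alpha} \ | \ \alpha \in S \}$ equals the set of integer eigenvalues of
$c \, \star$ on $QH(X)$ whose modulus is not maximal. The characteristic
polynomial of $c \, \star$ is the one in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\[ \begin{array}{|l|l|l|l|}
\hline
X & R & \det(t - c \, \star) & \text{potentials} \\
\hline
\P^2 & \emptyset & t^3 - 27 & \\
\P^1 \times \P^1 & A_1 & t^2 (t^2 - 16) & 0 \\
\Bl^1 \P^2 & \emptyset & t^4 + t^3 - 8t^2 - 36 t - 11 & \\
\Bl^2 \P^2 & A_1 & (t+1)^2 (t^3 + t^2 - 18 t - 43) & -1 \\
\Bl^3 \P^2 & A_2 \oplus A_1 & (t+2)^3 (t+3)^2 (t-6) & -2, \ -3 \\
\Bl^4 \P^2 & A_4 & (t+3)^5 (t^2 - 5t - 25) & -3 \\
\Bl^5 \P^2 & D_5 & (t+4)^7 (t-12) & -4 \\
\Bl^6 \P^2 & E_6 & (t+6)^8 (t-21) & -6 \\
\Bl^7 \P^2 & E_7 & (t+12)^9 (t-52) & -12 \\
\Bl^8 \P^2 & E_8 & (t+60)^{10} (t-372) & -60 \\
\hline
\end{array} \]
\caption{Characteristic polynomials and potentials of spheres. Here
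$\Bl^k \P^2$ is the blow-up of $\P^2$ at $k$ general points.}
\label{tab}
\end{table}

Theorem \ref{thm:main} contains \cite[Theorem 1.1]{wo}. Since it applies to
every Manin configuration, it applies in particular to the tropical ones
considered there. The argument in \cite{wo} develops a tropical count of disks,
applies it surface by surface, and leaves the completeness of the list of
eigenvalues to a sequel. We use no result of that paper, and we do not reprove
its tropical formula.

Our proof has three steps. First, a small exact perturbation of a semipositive
form turns a configuration of $(-2)$-curves into a Manin configuration. Second,
the general identity $c \star [L] = W_L [L]$ makes every root an eigenvector.
Apart from two surfaces, this leaves only the span of $1$, $c$ and the point
class. Third, for $d \le 4$ the quantum square of a root is an isotropic
eigenvector in that span. Its eigenvalue is therefore repeated, and the trace
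gives the only other eigenvalue. Thus for $d \le 4$ no curve of anticanonical
degree greater than one has to be counted. For $d \ge 5$ only lines and conics
in the plane, and the rulings of the quadric, occur.

Several ingredients have appeared before. The identity $c \star [L] = W_L [L]$
is due to Auroux, Kontsevich and Seidel; see \cite{auroux,sheridan}.
Biran--Membrez \cite{bm} list the potentials of spheres in $\Bl^k \P^2$ for
$2 \le k \le 6$. They also use Dehn twists to constrain the quantum powers of
$[L]$, and their computations give $[L]^{\star 3} = 0$ for $k = 5,6$.
Bayer--Manin \cite{bayer} studied the characteristic polynomial using Weyl
symmetry and tables of Gromov--Witten invariants, so the polynomials in Table
\ref{tab} should not be regarded as new. The two matrices in Section
\ref{sec:proof} can be read off from Hu--Ke--Li--Yang \cite{hkly}. Lagrangian
$ADE$ configurations in rational surfaces were constructed in much greater
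generality by Dorfmeister--Li--Wu \cite{dlw}, also starting from symplectic
$(-2)$-spheres. Our construction is a version of the familiar hyper-K\"ahler
rotation. What we add is the short route to the theorem, and in particular
Proposition \ref{prop:double}, which replaces the tables of invariants.

\subsection{Disk counts from exceptional curves}

The proof gives a closed formula for the potential. Let
$\cE \subset H^2(X,\Z)$ be the set of classes of exceptional curves, that is,
of smooth rational curves of self-intersection $-1$.

\begin{theorem} \label{thm:formula}
Every Lagrangian sphere $L$ in a monotone del Pezzo surface has potential
$W_L = w([L])$, where
\[ w(\alpha) := - \frac{1}{2} \sum_{\beta \in \cE} (\beta \cdot \alpha)^2 . \]
\end{theorem}

\subsection{Sample computations}

On $\Bl^k \P^2$, let $h$ be the class of a line and $e_1,\ldots,e_k$ the classes
of the blown-up points, so that $c = 3h - e_1 - \cdots - e_k$.

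\begin{example} \label{ex:small}
For $2 \le k \le 4$ the set $\cE$ consists of the classes $e_i$ and
$h - e_i - e_j$ with $i < j$. The root $e_1 - e_2$ pairs to $\pm 1$ with $e_1$,
$e_2$, $h - e_1 - e_j$ and $h - e_2 - e_j$ for $j \ge 3$, and to zero with the
other classes. Hence $w(e_1 - e_2) = -(k-1)$. For $k = 3$ the root
$h - e_1 - e_2 - e_3$ pairs to $\pm 1$ with all six classes, so its value is
$-3$.
\end{example}

\begin{example}
On the cubic surface, a root pairs to $\pm 1$ with the twelve lines of a
double-six and to zero with the other fifteen lines. So every Lagrangian sphere
has potential $-6$.
\end{example}

\section{Manin configurations} \label{sec:manin}

In this section we represent the simple roots by Lagrangian spheres, and deduce
that the Weyl group acts on quantum cohomology.

\subsection{Del Pezzo surfaces}

Rescaling the symplectic form changes neither $\star$ nor the potentials, so we
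assume $[\omega] = c$. We use the following uniqueness theorem, which is also
needed in \cite{wo}.

\begin{theorem} \label{thm:unique} {\rm (McDuff \cite{mcduff}, Li--Liu
\cite{liliu}; see the survey \cite{salamon})} Two symplectic four-manifolds that
are diffeomorphic to the same del Pezzo surface, and that both satisfy
$[\omega] = c_1(\omega)$, are symplectomorphic.
\end{theorem}

We may therefore take $X$ to be $\P^1 \times \P^1$ or $\Bl^k \P^2$ with
$0 \le k \le 8$, equipped with a K\"ahler form.

We recall some classical facts \cite{manin}, \cite[Chapter 8]{dolgachev}. The
type of $R$ is as in Table \ref{tab}. For $\Bl^k \P^2$ with $k \ge 2$, a system
of simple roots is
\begin{equation} \label{eq:simple}
\alpha_i = e_i - e_{i+1} \quad (1 \le i < k), \qquad
\alpha_0 = h - e_1 - e_2 - e_3 \quad (\text{if } k \ge 3).
\end{equation}
For the quadric, the roots are the two differences of the rulings. The
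reflections $s_\alpha(x) = x + (x \cdot \alpha) \alpha$ in the simple roots
generate the Weyl group, and every root is conjugate to a simple one. For
$k = 5,6,7,8$ the set $\cE$ has $16, 27, 56, 240$ elements respectively.

We also need the anticanonical model \cite[Section 8.3]{dolgachev}. Let $Y$ be a
smooth projective surface with $-K_Y$ nef and big. For large $m$ the system
$|-mK_Y|$ defines a morphism to projective space. It contracts the irreducible
curves orthogonal to $K_Y$, and embeds the complement of their union.

\subsection{Lagrangian spheres from holomorphic spheres}

\begin{proposition} \label{prop:manin}
Every monotone del Pezzo surface $X$ contains a Manin configuration in which two
spheres meet once transversally if their roots are adjacent in the Dynkin
diagram, and are disjoint otherwise.
\end{proposition}

\begin{proof}
For the quadric take the antidiagonal $\{ (z,\bar{z}) \}$. If $R$ is empty there
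is nothing to prove. So let $X = \Bl^k \P^2$ with $2 \le k \le 8$. We find the
configuration as holomorphic curves in another surface, and then make the curves
Lagrangian.

\smallskip \noindent {\em Step 1: The curves.}
Blow up a flex of a smooth plane cubic. Then blow up the point where the newest
exceptional curve meets the proper transform of the cubic, and continue until
$k$ blow-ups have been made. Call the result $Y$, and let $e_i$ be the class of
the total transform of the $i$-th exceptional curve. The proper transforms of
the first $k-1$ exceptional curves, and of the flex tangent if $k \ge 3$, are
smooth rational curves $C_\alpha$ in the classes \eqref{eq:simple}. Their mutual
intersection numbers are $0$ or $1$, so they meet as in the statement. Let $C$
be their union.

The proper transform $D$ of the cubic is an irreducible anticanonical curve with
$D \cdot D = 9 - k > 0$. So $-K_Y$ is nef and big, and $D$ is disjoint from $C$.
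There is a nowhere vanishing holomorphic two-form $\sigma$ on $Y - D$.

Any irreducible curve $C'$ orthogonal to $K_Y$ is one of the $C_\alpha$. Indeed,
by the Hodge index theorem and adjunction its class is a root. The root is
positive because $C'$ has positive K\"ahler area. Thus
$[C'] = \sum m_\alpha [C_\alpha]$ with $m_\alpha \ge 0$. Since
$C' \cdot C' < 0$, we have $C' \cdot C_\alpha < 0$ for some $\alpha$, and then
$C' = C_\alpha$.

\smallskip \noindent {\em Step 2: The form.}
Pull back the Fubini--Study form by $|-mK_Y|$ and rescale. This gives a closed
semipositive $(1,1)$-form $\omega_0$ in the class $c_1(Y)$, which is positive on
$Y - C$ and restricts to zero on each $C_\alpha$.

Let $O \subset Y - D$ be an open neighborhood of $C$ that deformation retracts
onto $C$. The closed form $\Re \sigma$ restricts to zero on each $C_\alpha$, so
$\Re \sigma = \mathrm{d}\eta$ on $O$ for some one-form $\eta$. Choose a function
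$\chi$ with compact support in $O$ that equals $1$ on an open neighborhood $O'$
of $C$, and set
\[ \omega_\eps = \omega_0 + \eps \, \mathrm{d}(\chi \eta). \]
Fix $\eps > 0$ so small that $\omega_\eps$ tames the complex structure on the
compact set $Y - O'$.

Let $\kappa$ be a K\"ahler form on $Y$. We claim that $\omega_\eps + s \kappa$ is
symplectic for all $s \ge 0$. On $Y - O'$ it is taming. On $O'$ it equals
$\theta + \eps \Re \sigma$, where $\theta = \omega_0 + s \kappa$ is a
semipositive $(1,1)$-form. Since $\theta \wedge \sigma = 0$ for reasons of type,
\[ (\theta + \eps \Re \sigma)^2 = \theta^2 + \tfrac{1}{2} \eps^2 \,
\sigma \wedge \bar{\sigma} > 0 . \]
This proves the claim.

For large $s$ the form $\omega_\eps + s\kappa$ is taming on all of $Y$. Hence
$c_1(\omega_\eps) = c_1(Y) = [\omega_\eps]$. Each $C_\alpha$ is Lagrangian for
$\omega_\eps$, because $\omega_0$ and $\sigma$ both restrict to zero on it.
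Finally, $Y$ is diffeomorphic to $X$, so Theorem \ref{thm:unique} gives a
symplectomorphism from $(Y,\omega_\eps)$ to $X$. It preserves the intersection
form and the first Chern class, and so takes the $C_\alpha$ to a Manin
configuration.
\end{proof}

\begin{corollary} \label{cor:weyl}
Every root is the class of a Lagrangian sphere. The Weyl group acts on $QH(X)$
by ring automorphisms that fix $1$, $c$ and the point class $\pt$.
\end{corollary}

\begin{proof}
The Dehn twist in $L_\alpha$ is a symplectomorphism that acts on $H^2(X)$ by
$s_\alpha$ \cite{seidel}. So every element of the Weyl group is induced by a
symplectomorphism. Symplectomorphisms preserve $\star$ and take Lagrangian
spheres to Lagrangian spheres.
\end{proof}

\section{Quantum multiplication by the first Chern class}

In this section we split off the roots as eigenvectors and study the operator
$c \, \star$ on what remains.

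\subsection{Rational curves of low degree}

The product $\star$ is commutative and associative. It satisfies
$\lan x \star y, z \ran = \lan x, y \star z \ran$ for the Poincar\'e pairing, so
$c \, \star$ is self-adjoint \cite[Chapter 11]{ms}. For $c \cdot \beta > 0$, let
$N_\beta$ be the genus zero Gromov--Witten invariant of class $\beta$ with
$c \cdot \beta - 1$ point constraints, and put
\[ n_j = \sum_{c \cdot \beta = j} N_\beta . \]
The dimension and divisor axioms give, for $x \in H^2(X)$,
\begin{equation} \label{eq:mult}
\begin{aligned}
c \star x &= (c \cdot x) \, \pt
 + \sum_{c \cdot \beta = 1} N_\beta \, (\beta \cdot x) \, \beta
 + 2 \sum_{c \cdot \beta = 2} N_\beta \, (\beta \cdot x) \, 1, \\
c \star \pt &= 2 \sum_{c \cdot \beta = 2} N_\beta \, \beta + 3 n_3 \, 1 .
\end{aligned}
\end{equation}
On a general del Pezzo surface, $N_\beta$ is the number of irreducible rational
curves of class $\beta$ through $c \cdot \beta - 1$ general points
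\cite[Sections 1 and 4]{gp}. We need only the following elementary cases.

\begin{lemma} \label{lem:curves}
\begin{enumerate}
\item The classes with $c \cdot \beta = 1$ and $N_\beta \neq 0$ are those in
$\cE$, with $N_\beta = 1$, together with $\beta = c$ when $d = 1$, with
$N_c = 12$.
\item On $\Bl^k \P^2$ with $k \le 4$, the classes with $c \cdot \beta \le 3$ and
$N_\beta \ne 0$ are the following, with distinct indices. Each has
$N_\beta = 1$.
\[ \begin{array}{lll}
c \cdot \beta = 1: & e_i, & h - e_i - e_j, \\
c \cdot \beta = 2: & h - e_i, & 2h - e_1 - e_2 - e_3 - e_4, \\
c \cdot \beta = 3: & h, & 2h - e_i - e_j - e_l .
\end{array} \]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an irreducible rational curve of class $\beta$ and arithmetic genus
$g$, and let $r = c \cdot \beta$. Adjunction gives
$\beta \cdot \beta = r - 2 + 2g$. The Hodge index theorem gives
$d \, (\beta \cdot \beta) \le r^2$, with equality only for multiples of $c$. So
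$g > 0$ forces $d \le r$.

If $r = 1$, then either $g = 0$ and the curve is exceptional, or $d = 1$ and
$\beta = c$. An exceptional curve is the only curve in its class. In the second
case the rational curves are the twelve nodal members of a general pencil of
plane cubics. This proves (1).

In (2) we have $d \ge 5 > r$, so $g = 0$. If $\beta$ is not one of the $e_i$,
then $\beta = mh - \sum a_i e_i$ with $m \ge 1$, $\sum a_i = 3m - r$ and
$\sum a_i^2 = m^2 - r + 2$. The Cauchy--Schwarz inequality gives
$(3m - r)^2 \le 4 (m^2 - r + 2)$, which forces $m \le 2$. So the curve comes from
a line or a smooth conic through $3m - r$ of the blown-up points. Together with
the $r - 1$ constraints these make $3m - 1$ general points, which determine the
line or conic uniquely.
\end{proof}

\subsection{Roots as eigenvectors}

Disks enter the proof only through the following standard fact, which is not
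special to del Pezzo surfaces.

\begin{theorem} \label{thm:aks} {\rm (Auroux--Kontsevich--Seidel)} If $L$ is an
oriented Lagrangian sphere in a closed monotone symplectic four-manifold, then
$c_1 \star [L] = W_L \, [L]$.
\end{theorem}

This is the combination of two published statements. The class $c_1$ acts on
the unit of $HF(L,L)$ by the scalar $W_L$; see \cite[Section 6]{auroux} and
\cite[Proposition 1.2]{sheridan}. The map from $HF(L,L)$ to quantum cohomology
is a module map that sends the unit to $[L]$. Both statements are recorded in
\cite[Sections 2.2 and 2.4]{bm}.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The class $\alpha = [L]$ is a root, since $\alpha \cdot \alpha = -\chi(L) = -2$
and $c \cdot \alpha = \int_L \omega = 0$. Pairing Theorem \ref{thm:aks} with
$\alpha$ and using \eqref{eq:mult} gives
\[ -2 W_L = \lan c \star \alpha, \alpha \ran
= \sum_{c \cdot \beta = 1} N_\beta \, (\beta \cdot \alpha)^2 . \]
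Now apply Lemma \ref{lem:curves}(1). The class $\beta = c$ contributes nothing.
\end{proof}

\begin{corollary} \label{cor:eigen}
Every root satisfies $c \star \alpha = w(\alpha) \alpha$. The function $w$ is
constant on each irreducible component of $R$.
\end{corollary}

\begin{proof}
The first claim follows from Corollary \ref{cor:weyl} and Theorems
\ref{thm:formula} and \ref{thm:aks}. By self-adjointness, roots that are not
orthogonal have the same eigenvalue. This gives the second claim.
\end{proof}

\subsection{The complement of the roots}

There is an orthogonal splitting $QH(X) = U \oplus V$, where
\[ U = \operatorname{span}(1, c, \pt), \qquad
V = \{ x \in H^2(X,\C) \ | \ c \cdot x = 0 \} . \]
Unless $X$ is $\Bl^1 \P^2$ or $\Bl^2 \P^2$, any system $S$ of simple roots is a
basis of $V$.

\begin{lemma} \label{lem:cubic}
Suppose that $X$ is neither $\Bl^1 \P^2$ nor $\Bl^2 \P^2$. Then $c \, \star$
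preserves $U$, and its characteristic polynomial on $U$ is
\[ P(t) = t^3 - \frac{n_1}{d} t^2 - 8 n_2 t - 3 d n_3 . \]
Moreover $\det(t - c \, \star) = P(t) \prod_{\alpha \in S} (t - w(\alpha))$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:eigen} the operator is diagonal on $V$ in the basis $S$.
Being self-adjoint, it also preserves $U = V^\perp$. So the $H^2$-components of
$c \star c$ and $c \star \pt$ are multiples of $c$, and the multiples are found
by pairing \eqref{eq:mult} with $c$. In the basis $1,c,\pt$ the matrix is
\[ \begin{pmatrix} 0 & 4 n_2 & 3 n_3 \\ 1 & n_1/d & 4 n_2/d \\ 0 & d & 0
\end{pmatrix}, \]
whose characteristic polynomial is $P$.
\end{proof}

The next proposition is the main step. It makes the numbers $n_2$ and $n_3$
unnecessary in the cases where they are hard to compute.

\begin{proposition} \label{prop:double}
Let $X = \Bl^k \P^2$ with $k \ge 5$, and let $w$ be the common value of
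$w(\alpha)$ on the irreducible system $R$. Then $w$ is a multiple zero of $P$.
\end{proposition}

\begin{proof}
We show that $u = \alpha_1 \star \alpha_1$ is an isotropic eigenvector in $U$.
We have $\lan u, 1 \ran = \alpha_1 \cdot \alpha_1 = -2$, and associativity gives
$c \star u = w u$.

First observe that
\begin{equation} \label{eq:orth}
\alpha \star \gamma = 0 \quad \text{for orthogonal roots } \alpha, \gamma .
\end{equation}
Indeed, the ring automorphism $s_\alpha$ negates $\alpha \star \gamma$, and its
$(-1)$-eigenspace in $QH(X)$ is $\C \alpha$. So $\alpha \star \gamma$ lies in
$\C \alpha$. By symmetry it also lies in $\C \gamma$, and hence it vanishes.

It follows that
$\lan u, \gamma \ran = \lan \alpha_1, \alpha_1 \star \gamma \ran = 0$ for every
root $\gamma$ orthogonal to $\alpha_1$. Also $\lan u, \alpha_1 \ran = 0$, because
$s_{\alpha_1}$ fixes $u$ and negates $\alpha_1$. The roots orthogonal to
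$\alpha_1$ include $\alpha_0, \alpha_3, \ldots, \alpha_{k-1}$ and, since
$k \ge 5$, the root
\[ h - e_3 - e_4 - e_5 = \alpha_0 + \alpha_1 + 2 \alpha_2 + 2 \alpha_3 +
\alpha_4 . \]
Together with $\alpha_1$ these span $V$. Therefore $u \in V^\perp = U$.

The Weyl group fixes $U$ pointwise. It contains all permutations of the $e_i$,
and one of these takes $\alpha_1$ to $\alpha_3$. So $u = \alpha_3 \star \alpha_3$
as well, and \eqref{eq:orth} gives
\[ \lan u, u \ran = \lan \alpha_1 \star \alpha_1, \alpha_3 \star \alpha_3 \ran
= \lan \alpha_1 \star \alpha_3, \alpha_1 \star \alpha_3 \ran = 0 . \]

If $w$ were a simple zero of $P$, then $U = \C u \oplus (c \star {} - w) U$. The
vector $u$ is orthogonal to the first summand by the last display, and to the
second by self-adjointness. This contradicts $\lan u, 1 \ran = -2$.
\end{proof}

\section{Eigenvalues realized by spheres} \label{sec:proof}

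In this section we finish the proof, treating the surfaces in order of
decreasing degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A Manin configuration exists by Proposition \ref{prop:manin}. A system of simple
roots meets every irreducible component of $R$. So by Theorem \ref{thm:formula}
and Corollary \ref{cor:eigen}, the set of potentials of any Manin configuration
is $w(R)$, which consists of integer eigenvalues. It remains to find the other
eigenvalues.

\smallskip \noindent {\em Case 1: The plane and the quadric.}
For $\P^2$ we have $(n_1,n_2,n_3) = (0,0,1)$ and $P = t^3 - 27$. All eigenvalues
have modulus $3$, and $R$ is empty. For $\P^1 \times \P^1$ the class $c$ is even,
and the two rulings give $(n_1,n_2,n_3) = (0,2,0)$, so $P = t^3 - 16 t$. The only
eigenvalue of non-maximal modulus is $0$. Since $\cE$ is empty, $w(R) = \{ 0 \}$.

\smallskip \noindent {\em Case 2: $k = 1,2$.}
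Let $e = e_1 + \cdots + e_k$. The span of $1,h,e,\pt$ is all of $QH(X)$ for
$k = 1$. For $k = 2$ it is the orthogonal complement of the eigenvector
$\alpha_1$, which has eigenvalue $-1$ by Example \ref{ex:small}. By
\eqref{eq:mult} and Lemma \ref{lem:curves}, the matrices of $c \, \star$ on this
span are
\[ \begin{pmatrix} 0 & 2 & 2 & 3 \\ 3 & 0 & 0 & 2 \\ -1 & 0 & -1 & -2 \\
0 & 3 & 1 & 0 \end{pmatrix} \quad (k=1), \qquad
\begin{pmatrix} 0 & 4 & 4 & 3 \\ 3 & 1 & 2 & 4 \\ -1 & -1 & -3 & -2 \\
0 & 3 & 2 & 0 \end{pmatrix} \quad (k=2). \]
Their characteristic polynomials are
\[ t^4 + t^3 - 8 t^2 - 36 t - 11, \qquad (t+1)(t^3 + t^2 - 18 t - 43). \]
The first polynomial, and the cubic factor of the second, take only odd values
on $\Z$. So for $k = 1$, where $R$ is empty, there is no integer eigenvalue. For
$k = 2$ the only one is $-1 = w(\alpha_1)$. Its modulus is not maximal, since the
cubic factor is negative at $t = 4$ and so has a zero greater than $4$.

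\smallskip \noindent {\em Case 3: $k = 3,4$.}
Lemma \ref{lem:curves} gives $(n_1,n_2,n_3) = (6,3,2)$ and $(10,5,5)$
respectively. Hence
\[ P = (t+2)(t+3)(t-6), \qquad P = (t+3)(t^2 - 5t - 25) . \]
For $k = 3$, Example \ref{ex:small} shows that $w = -2$ on $A_2$ and $w = -3$ on
$A_1$. The only other eigenvalue is $6$, which has maximal modulus. For $k = 4$
the same example gives $w = -3$. The other eigenvalues $(5 \pm 5 \sqrt{5})/2$ are
irrational, and the larger one exceeds $3$.

\smallskip \noindent {\em Case 4: $k \ge 5$.}
The zeros of $P$ sum to $n_1/d$. So Proposition \ref{prop:double} and Lemma
\ref{lem:cubic} give
\[ \det(t - c \, \star) = (t - w)^{k+2} (t - \lambda), \qquad
\lambda = n_1/d - 2w . \]
Since $w \le 0$ and $n_1 > 0$, we have $\lambda > |w|$. Thus the potential $w$ is
the only eigenvalue of non-maximal modulus, as required.

To find the values in Table \ref{tab}, compute the trace of $c \, \star$ in two
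ways. It is $\sum_{c \cdot \beta = 1} N_\beta \, (\beta \cdot \beta)$ by
\eqref{eq:mult}, and it is $kw + n_1/d$ by Lemma \ref{lem:cubic}. Hence, by Lemma
\ref{lem:curves}(1),
\[ k w = \sum_{c \cdot \beta = 1} N_\beta \left( \beta \cdot \beta -
\frac{1}{d} \right) = - \left( 1 + \frac{1}{d} \right) \# \cE . \]
For $k = 5,6,7,8$ this gives $w = -4,-6,-12,-60$. Since $n_1 = 16,27,56,252$, we
obtain $\lambda = 12, 21, 52, 372$.
\end{proof}

\begin{remark}
Comparing $P = (t-w)^2 (t - \lambda)$ with Lemma \ref{lem:cubic} recovers the
curve counts that the proof avoided. For the cubic surface it gives $n_2 = 27$
and $n_3 = 84$. These agree with the $27$ pencils of conics, and with the $72$
nets of twisted cubics together with the $12$ nodal members of a pencil of
hyperplane sections. In degree one it gives $n_2 = 5130$ and $n_3 = 446400$.
\end{remark}

\end{document}
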